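\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cn}[1]{\|#1\|_{\mathrm{c}}}
\newcommand{\Measure}{\textsc{Measure}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sign}

\title{Computing the ergodic measure is equivalent to\\ computing the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

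\begin{document}
\maketitle

\begin{abstract}
We study the space needed to compute, to precision $\delta$, the ergodic measure of an interval map perturbed by Gaussian noise of scale $\ve$. Braverman, Rojas and Schneider gave an upper bound polynomial in $\log 1/\ve+\log\log 1/\delta$ and a lower bound linear in this quantity. We reduce the polynomial to a square, and we prove that the problem is log-space equivalent to the integer determinant, even when $\ve=1$. Hence the linear bound is attainable if and only if determinants can be computed in logarithmic space, and improving the square in either parameter would improve Savitch's theorem. The upper bound extends to sufficiently smooth positive noise kernels. For uniform noise the problem is $\#\mathbf P$-hard.

Along the way we show that the ergodic measure depends on the map with Lipschitz constant $O(\ve^{-4})$, although the mixing time can be exponential in $\ve^{-2}$.
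\end{abstract}

\section{Introduction}

The long-run statistics of the orbits of a map $f\colon X\to X$ are described by its invariant measures. Since a map can simulate a Turing machine, questions about its orbits can be undecidable \cite{Moo91} and its invariant measures can be uncomputable \cite{GHR11}. Noise removes this obstacle. Braverman, Grigo and Rojas \cite{BGR12} showed that under Gaussian noise the invariant measure $\mu$ is unique, and that for a fixed system whose map is easy to integrate it can be computed to precision $\delta$ in time $\poly(\log 1/\delta)$.

Braverman, Rojas and Schneider \cite{BRS15a} asked how much \emph{space} this takes. For noise of scale $\ve$ they proved the upper bound $\poly(\log\frac1\ve+\log\log\frac1\delta)$ and the lower bound $\Omega(\log\frac1\ve+\log\log\frac1\delta)$. They do not specify the polynomial. Their proof raises a matrix to an exponentially large power by way of its eigenvalues, and the bound they quote for finding the eigenvalues is already the seventh power of a logarithm. We know of no later improvement. Subsequent work on the same measures, such as \cite{GLMN25}, concerns certified numerical methods.

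The aim of this paper is to identify where the truth lies between these two bounds. We call $f$ \emph{$S$-integrable} if the moments $\int_0^1 f(y)^iy^j\,dy$ can be computed to $b$ bits in space $O(S+\log(i+j+b))$. The hypothesis of \cite[Theorem 1]{BRS15a} gives this with $S=\log\frac1\ve$. A noise kernel is \emph{$M$-regular} if it is at least $2^{-M}$, is easy to evaluate, and has derivatives of controlled growth (see Section~\ref{sec:real}). In Section~\ref{sec:upper} we prove the following.

\begin{theorem}\label{thm:upper}
Let $X=[0,1]$ and let $f$ be $S$-integrable. Under Gaussian noise of scale $\ve$, the invariant density can be computed to within $\delta$ in the supremum norm in space
\[
O\Big(S+\log^2\frac1\ve+\Big(\log\log\frac1\delta\Big)^2\Big).
\]
The same holds for every $M$-regular noise kernel, with $M$ in place of $1/\ve$.
\end{theorem}

The proof uses neither matrix powers nor eigenvalues. It reduces the problem, in space $O(S+\log\frac1\ve+\log\log\frac1\delta)$, to a single linear system. Integrability can be replaced by an assumption on the values of $f$. Part (a) below improves \cite[Theorem 2]{BRS15a}, and parts (b) and (c) apply to maps that need not be differentiable.

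\begin{theorem}\label{thm:values}
Suppose that the values of $f$ can be computed to $b$ bits in space $O(S+\log b)$, and that the noise is Gaussian of scale $\ve$. Let $\eta,\lambda\ge1$.
\begin{enumerate}[(a)]
\item If $|f^{(k)}|\le k!\,\eta^k$ for all $k$, or more generally if $f$ is $\eta$-smooth, then $\mu$ can be computed to precision $\delta$ in space $O(S+\log\eta+\log^2\frac1\ve+(\log\log\frac1\delta)^2)$.
\item If $f$ is $\lambda$-Lipschitz, then $\mu$ can be computed to precision $\delta$ in space $O(S+\log\frac\lambda\delta+\log^2\frac1\ve)$.
\item If $f$ is $\lambda$-Lipschitz, then a bounded-error probabilistic machine with no time limit can compute $\mu$ to precision $\delta$ in space $O(S+\log\frac{\lambda}{\ve\delta})$.
\end{enumerate}
\end{theorem}

One would like to remove the squares and meet the lower bound of \cite{BRS15a}. In Section~\ref{sec:hard} we determine exactly what this requires. As in that lower bound, the map is part of the input. Let \Measure\ be the following problem. We are given a polynomial $f$ with rational coefficients that maps $[0,1]$ into itself, integers $1/\ve$ and $n$ in unary, and an interval $I$ with rational endpoints. We must output $\mu(I)$ to within $2^{-n}$.

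\begin{theorem}\label{thm:complete}
\leavevmode
\begin{enumerate}[(a)]
\item \Measure\ and the integer determinant reduce to each other by nonadaptive log-space reductions. This remains true if $\ve=1$, $I=[0,\frac12]$ and $|f^{(k)}|\le k!$ for all $k$.
\item Given also a rational $\theta$, distinguishing $\mu(I)\ge\theta+2^{-n}$ from $\mu(I)\le\theta-2^{-n}$ is complete for $\mathbf{PL}$, that is, probabilistic logarithmic space with unbounded error.
\item Distinguishing $\mu(I)\ge\frac23$ from $\mu(I)\le\frac13$ is complete for bounded-error probabilistic logarithmic space with no time limit. In particular it is $\mathbf{NL}$-hard.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tight}
The bound in Theorem~\ref{thm:upper} can be lowered to $O(S+\log\frac1\ve+\log\log\frac1\delta)$ if and only if integer determinants can be computed in logarithmic space. If it can be lowered to $O(S)+o((\log\log\frac1\delta)^2)$ for $\ve=1$, or to $O(S)+o(\log^2\frac1\ve)$ for $\delta=\frac1{10}$, then $\mathbf{NL}\subseteq\mathbf{SPACE}(o(\log^2N))$.
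\end{corollary}

We therefore do not decide whether the linear bound holds. We show that this is the same question as a long-standing problem of complexity theory, and that neither square can be improved without improving on Savitch \cite{Sav70}. The recently announced equality $\mathbf L=\mathbf{BPL}$ \cite{Ope26} concerns machines that run in polynomial time, and does not cover the machines of part (c).

Finally, \cite[Problem 4]{BRS15a} asks whether every kind of noise has a parameter $M$ for which space $\poly(\log M+\log\log\frac1\delta)$ suffices and is needed. Theorem~\ref{thm:upper} supplies the upper bound for regular kernels. In general, with the map as part of the input, the answer is negative unless $\#\mathbf P$ can be computed in polylogarithmic space.

\begin{theorem}\label{thm:uniform}
Let the noise be uniform on $[-\frac14,\frac14]$. Given a piecewise linear map $f\colon[0,1]\to[\frac38,\frac58]$, an interval $I$, and $n$ in unary, computing $\mu(I)$ to within $2^{-n}$ is $\#\mathbf P$-hard under nonadaptive log-space reductions.
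\end{theorem}

The proof, and its bearing on the space-bounded Church--Turing thesis of \cite{BRS15b}, are in Appendix~\ref{sec:uniform}.

\subsection{Open Problems}

Our reductions vary the map with the instance. They leave room for a better algorithm tailored to one particular system.

\begin{problem}
For the logistic map $f(x)=4x(1-x)$ and $\ve=1$, can $\mu$ be computed to precision $\delta$ in space $o((\log\log\frac1\delta)^2)$?
\end{problem}

\section{Preliminaries}

\subsection{Noisy dynamical systems}

Let $f\colon[0,1]\to[0,1]$ be a Borel map. A \emph{noise kernel} is a function $K(u,x)$ on $[0,1]^2$ that is a probability density in $x$ for each $u$. The noisy system is the Markov chain in which $x_{t+1}$ has density $K(f(x_t),\cdot)$. Densities evolve by the operator
\[
(\cL\varphi)(x)=\int_0^1K(f(y),x)\,\varphi(y)\,dy .
\]
If $K\ge\kappa>0$, then subtracting $\kappa$ from the kernel gives Doeblin's inequality
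\begin{equation}\label{eq:doeblin}
\|\cL\varphi\|_1\le(1-\kappa)\|\varphi\|_1\qquad\text{whenever }\textstyle\int\varphi=0 .
\end{equation}
In that case there is a unique invariant probability measure $\mu$. Its density $\rho$ satisfies $\kappa\le\rho\le\sup K$.

\emph{Gaussian noise of scale $\ve\in(0,1]$} is given by the kernel
\[
K_\ve(u,x)=\frac{e^{-(x-u)^2/2\ve^2}}{Z(u)},\qquad Z(u)=\int_0^1e^{-(x-u)^2/2\ve^2}\,dx .
\]
We have $\ve/2\le Z\le1$. Also $\partial_u\log K_\ve(u,x)=(x-\bar x)/\ve^2$, where $\bar x$ is the mean of $K_\ve(u,\cdot)$. Hence
\begin{equation}\label{eq:gauss}
e^{-1/2\ve^2}\le K_\ve\le 2/\ve,\qquad|\partial_u\log K_\ve|\le\ve^{-2}.
\end{equation}

\subsection{Space-bounded computation}\label{sec:space}

Input and output tapes do not count toward space. We use the following known facts, in which all lengths, degrees and numbers of terms are $\poly(N)$.

\begin{enumerate}[(a)]
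\item\label{it:comp} A bounded number of algorithms can be composed at the cost of adding their space bounds, by recomputing intermediate bits on demand.
\item\label{it:arith} Iterated sums, iterated products and quotients of integers can be computed in space $O(\log N)$ \cite{CDL01,HAB02}. The same then holds for products, compositions, integrals and Lagrange interpolation of polynomials in a bounded number of variables, and for reciprocals and exponentials of truncated power series.
\item\label{it:fun} Square roots, $\pi$, and the functions $\exp$, $\cos$ and $\operatorname{erf}$ at arguments of magnitude $\poly(N)$ can be computed to $\poly(N)$ bits in space $O(\log N)$, by summing Taylor series (see \cite{Alt84}).
\item\label{it:det} The determinant of an integer matrix can be computed in log-space uniform $\mathbf{NC}^2$, and hence in space $O(\log^2N)$ \cite{BCP83,Ber84}.
\item\label{it:gapl} From an integer matrix one can compute in logarithmic space two directed acyclic graphs, each with a source and a target, whose numbers of source--target paths differ by exactly the determinant. This is due to Damm, Toda, Valiant and Vinay; see \cite{AO96,MV97}.
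\item\label{it:pl} Deciding whether an integer determinant is positive is in $\mathbf{PL}$, and $\mathbf{PL}$ machines may be assumed to run in polynomial time \cite{Jun85,AO96}.
\end{enumerate}

A $\mathbf{PL}$ machine accepts with probability greater than $\frac12$ exactly on the yes-instances. A bounded-error machine accepts yes-instances with probability at least $\frac34$ and no-instances with probability at most $\frac14$. Completeness in Theorem~\ref{thm:complete}(b,c) is for promise problems under log-space many-one reductions.

\subsection{Real computation}\label{sec:real}

To compute a number \emph{to $b$ bits} is to output a rational within $2^{-b}$ of it. Functions are evaluated at dyadic points of length $O(b)$. Put $n=\lceil\log_2 1/\delta\rceil$. To compute $\mu$ to precision $\delta$ is to output $\mu(I)$ to within $\delta$, given an interval $I$ whose endpoints have $\poly(n/\ve)$ bits. We assume that $\ve$ can be computed to $b$ bits in space $O(\log(b/\ve))$. Our algorithms access $f$ through a subroutine for its moments or its values, and the implied constants depend on $f$ only through the space bound of that subroutine.

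For a polynomial $p$, we write $\cn p$ for the sum of the absolute values of its coefficients. This norm is submultiplicative.

Let $M\ge1$. A $C^\infty$ function $g$ on $[0,1]^m$ is \emph{$M$-smooth} if
\[
|\partial_i^rg|\le2^M(Mr)^{2r}\qquad\text{for all }r\ge0\text{ and }1\le i\le m ,
\]
where $0^0=1$. The exponent $2$ could be any constant. A kernel $K$ is \emph{$M$-regular} if it is $M$-smooth, satisfies $K\ge2^{-M}$, and can be computed to $b$ bits in space $O(\log(Mb))$. We take $M$ to be an integer.

\section{Reducing the invariant measure to a linear system}

As in \cite{BGR12,BRS15a}, we replace $\cL$ by an operator of finite rank. We then solve for its fixed point directly, with the rank-one correction familiar from finite Markov chains \cite{KS60}. Slow mixing affects only the number of bits in the entries of the system.

\begin{lemma}\label{lem:approx}
Fix $m$. Let $g$ be $M$-smooth on $[0,1]^m$ and computable to $b$ bits in space $O(S+\log(Mb))$. Then in space $O(S+\log(Mb))$ one can compute a polynomial $q$ with $\|g-q\|_\infty\le2^{-b}$. Its degree is $\poly(M,b)$ and its coefficients are dyadic of length $\poly(M,b)$.
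\end{lemma}

\begin{proof}
Jackson's theorem \cite[Chapter 4]{Che66} states that for $D\ge r$, every $\varphi\in C^r[-1,1]$ is within
\[
\frac{(\pi/2)^r\,\|\varphi^{(r)}\|_\infty}{(D+1)D\cdots(D-r+2)}
\]
of a polynomial of degree at most $D$. Take $D=r+2(Mr)^2$. Then on each axis-parallel segment, $g$ is within $2^{M-r}$ of such a polynomial. Interpolation at $D+1$ Chebyshev nodes is a projection of norm at most $1+\frac2\pi\ln(D+1)\le D$. Interpolating in one variable after another therefore gives a polynomial within $2mD^m2^{M-r}$ of $g$. This is below $2^{-b-1}$ when $r$ is a large constant times $M+b$.

The nodes are $\Omega(D^{-2})$ apart, so the Lagrange basis polynomials have coefficients of size $2^{\poly(D)}$. It is thus enough to know the nodes and the values of $g$ to $\poly(D)$ bits, and facts (\ref{it:comp})--(\ref{it:fun}) apply.
\end{proof}

\begin{lemma}\label{lem:regular}
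The kernel $K_\ve$ is $M$-regular for some $M=O(\ve^{-2})$.
\end{lemma}

\begin{proof}
The lower bound is in \eqref{eq:gauss}, and computability follows from fact (\ref{it:fun}). Suppose that a complex $u$ is within $\ve^2/2$ of $[0,1]$. Then the integrand defining $Z(u)$ has argument at most $\frac34<\frac\pi3$ in absolute value, and modulus at least $e^{-9/8\ve^2}$. So $|Z(u)|\ge\frac12e^{-9/8\ve^2}$ and $|K_\ve(u,x)|\le2^{O(\ve^{-2})}$. For $u\in[0,1]$ and $|\operatorname{Im}x|\le1$ we have $|K_\ve(u,x)|\le e^{1/\ve^2}$. Cauchy's estimates now bound both pure derivatives of order $r$ by $2^{O(\ve^{-2})}\,r!\,(2/\ve^2)^r$.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $K$ be $M$-regular and let $f$ be $S$-integrable. In space $O(S+\log(Mn))$ one can compute an invertible rational matrix $H$, of total length $\poly(M,n)$, with the following property. For $e_0=(1,0,\dots,0)^T$, the vector $H^{-1}e_0$ lists the coefficients of a polynomial $p$ with $\|p-\rho\|_\infty\le2^{-n-1}$.
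\end{theorem}

\begin{proof}
Let $\kappa=2^{-M}$ and $\zeta=2^{-n-3M-6}$. Define
\[
\cA\varphi=\varphi-\cL\varphi+\Big(\int\varphi\Big)\one ,
\]
so that $\cA\rho=\one$. We first show that
\begin{equation}\label{eq:cond}
\|\varphi\|_1\le\frac3\kappa\,\|\cA\varphi\|_1 .
\end{equation}
Let $c=\int\varphi$. Since $c=\int\cA\varphi$, we have $|c|\le\|\cA\varphi\|_1$. The function $\varphi_0=\varphi-c\rho$ has integral zero, and $\varphi_0-\cL\varphi_0=\cA\varphi-c\one$. By \eqref{eq:doeblin}, $\kappa\|\varphi_0\|_1\le2\|\cA\varphi\|_1$, and \eqref{eq:cond} follows.

Use Lemma~\ref{lem:approx} to compute $q(u,x)=\sum_{i,l\le D}q_{il}u^ix^l$ within $\zeta/2$ of $K$. Let $V$ be the space of polynomials of degree at most $D$. Let $m_{ij}$ be an approximation to $\int f^iy^j\,dy$, and define $\widetilde\cL\colon V\to V$ by
\[
\widetilde\cL\,x^j=\sum_{i,l}q_{il}\,m_{ij}\,x^l .
\]
The shifted Legendre polynomial of degree $k$ is bounded by $1$ on $[0,1]$, has squared $L^2$ norm $1/(2k+1)$, and has coefficient norm at most $6^k$. Expanding in this basis gives $\cn\varphi\le(D+1)^26^D\|\varphi\|_1$ for $\varphi\in V$. So if the $m_{ij}$ are correct to $\poly(M,n)$ bits, then
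\begin{equation}\label{eq:close}
\|(\widetilde\cL-\cL)\varphi\|_\infty\le\zeta\|\varphi\|_1\qquad(\varphi\in V).
\end{equation}

Let $H$ be the matrix, in the monomial basis, of the operator $\widetilde\cA\varphi=\varphi-\widetilde\cL\varphi+(\int\varphi)\one$ on $V$. It can be computed in the stated space. By \eqref{eq:cond} and \eqref{eq:close}, $\|\widetilde\cA\varphi\|_1\ge\frac\kappa4\|\varphi\|_1$ on $V$. Thus $H$ is invertible, and the solution of $\widetilde\cA p=\one$ has $\|p\|_1\le4/\kappa$. Now
\[
\cA(p-\rho)=(\widetilde\cL-\cL)p ,
\]
and the right side is at most $4\zeta/\kappa$ pointwise. By \eqref{eq:cond}, $\|p-\rho\|_1\le12\zeta/\kappa^2$. Since $K\le1/\kappa$, the same identity yields
\[
\|p-\rho\|_\infty\le\Big(\frac1\kappa+1\Big)\|p-\rho\|_1+\frac{4\zeta}\kappa\le\frac{28\zeta}{\kappa^3}\le2^{-n-1}.\qedhere
\]
\end{proof}

\section{Computing invariant measures in quadratic space}\label{sec:upper}

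\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:regular} it suffices to treat $M$-regular kernels. Take $H$ and $p$ from Theorem~\ref{thm:linear}. A coefficient of $p$, a value of $p$, and the integral of $p$ over an interval each have the form $v^TH^{-1}e_0$ for an explicit vector $v$. For every $\theta$,
\begin{equation}\label{eq:cramer}
\theta-v^TH^{-1}e_0=\det\begin{pmatrix}H&e_0\\v^T&\theta\end{pmatrix}\Big/\det H .
\end{equation}
Set $\theta=0$ and clear denominators. What remains is to compute two integer determinants of length $\poly(M,n)$ and to divide. By facts (\ref{it:comp}), (\ref{it:arith}) and (\ref{it:det}), the total space is $O(S+\log^2(Mn))$.
\end{proof}

\begin{remark}
The proof works on $[0,1]^d$ for every fixed $d$. The indices $i,j,l$ become multi-indices, Lemma~\ref{lem:approx} is applied with $m=2d$, and the Legendre bound is raised to the power $d$. The Gaussian kernel is a product of one-dimensional kernels, so it is still $O(\ve^{-2})$-regular. The matrix $H$ has order $(D+1)^d$, and the space bound is unchanged.
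\end{remark}

\subsection{Maps given by their values}

For a Lipschitz map we can afford only $\poly(1/\ve\delta)$ evaluations of $f$. Inequality \eqref{eq:doeblin} by itself would require knowing $f$ to within $e^{-\Omega(\ve^{-2})}$, so we need a better perturbation bound. The next lemma is a continuous counterpart of O'Cinneide's bound for finite chains \cite{OCi93}. Its proof uses the splitting idea of Nummelin \cite{Num78}.

\begin{lemma}\label{lem:stable}
Let $\mu_f$ and $\mu_g$ be the invariant measures of two Borel maps under Gaussian noise of scale $\ve$. For every Borel set $B$,
\[
|\mu_f(B)-\mu_g(B)|\le8\ve^{-4}\|f-g\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $(P_f\psi)(y)=\int K_\ve(f(y),x)\psi(x)\,dx$, and define $P_g$ likewise. Put $\varphi=\one_B-\mu_f(B)$. The series $\psi=\sum_{t\ge0}P_f^t\varphi$ converges uniformly by \eqref{eq:doeblin}, and $\psi=\varphi+P_f\psi$. Since $\mu_g$ is invariant,
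\begin{equation}\label{eq:poisson}
\mu_g(B)-\mu_f(B)=\int(\psi-P_f\psi)\,d\mu_g=\int(P_g-P_f)\psi\,d\mu_g .
\end{equation}

Cut $[0,1]$ into $R\le2\ve^{-2}$ intervals of length at most $\ve^2$. Let $u_i$ be the midpoint of the $i$th interval, let $J_i$ be the preimage of that interval under $f$, and let $q_i=K_\ve(u_i,\cdot)$. By \eqref{eq:gauss}, $\frac12q_i\le K_\ve(f(y),\cdot)\le2q_i$ for $y\in J_i$. Put $\psi_i=\psi-\int\psi q_i$. Since $\int\psi_iq_i=0$,
\[
\psi_i(y)=\varphi(y)+\int\Big(K_\ve(f(y),x)-\tfrac12\one_{J_i}(y)q_i(x)\Big)\psi_i(x)\,dx .
\]
The kernel in parentheses is nonnegative, so $|\psi_i|\le|\varphi|+P_f|\psi_i|-\frac12\one_{J_i}\int|\psi_i|q_i$. When we integrate against $\mu_f$, the terms $|\psi_i|$ and $P_f|\psi_i|$ cancel. This leaves
\begin{equation}\label{eq:kac}
\mu_f(J_i)\int|\psi_i|\,q_i\le2\int|\varphi|\,d\mu_f\le1 .
\end{equation}

Let $\gamma=\ve^{-2}\|f-g\|_\infty$. By \eqref{eq:gauss} the two transition densities agree up to a factor $e^{\pm\gamma}$. Hence on $J_i$,
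\[
|(P_g-P_f)\psi|=|(P_g-P_f)\psi_i|\le2(e^\gamma-1)\int|\psi_i|\,q_i .
\]
If $\mu_g\le2\mu_f$, then \eqref{eq:poisson} and \eqref{eq:kac} give $|\mu_g(B)-\mu_f(B)|\le4R(e^\gamma-1)$.

The condition $\mu_g\le2\mu_f$ holds whenever $\gamma$ is below a threshold that depends only on $\ve$. To see this, write $\rho_g-\rho_f=\cL_f(\rho_g-\rho_f)+(\cL_g-\cL_f)\rho_g$ and let $\kappa=e^{-1/2\ve^2}$. Then \eqref{eq:doeblin} gives $\|\rho_g-\rho_f\|_1\le(e^\gamma-1)/\kappa$. Consequently $\|\rho_g-\rho_f\|_\infty\le\frac2\ve(1+\frac1\kappa)(e^\gamma-1)$, while $\rho_f\ge\kappa$.

For general $f$ and $g$, divide the segment between them into $k$ equal steps. For large $k$ the total change is at most $4Rk(e^{\gamma/k}-1)$, which tends to $4R\gamma\le8\ve^{-4}\|f-g\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
(a) Lemma~\ref{lem:approx} gives a polynomial $q$ within $2^{-b}/3i$ of $f$, and then $|f^i-q^i|\le2^{-b}$. Integrating $q^iy^j$ exactly shows that $f$ is $(S+\log\eta)$-integrable. Theorem~\ref{thm:upper} applies.

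(b) Let $R$ be a power of two that exceeds $\lambda/(\ve^4\delta)$ by a large constant factor. Cut $[0,1]$ into $R$ equal intervals $I_j$. Let $g$ be constant on each $I_j$, with a value in $[0,1]$ that approximates $f$ at the midpoint to $\log R$ bits. Then $\|f-g\|_\infty\le2\lambda/R$, so $\mu_g$ is within $\delta/4$ of $\mu$ by Lemma~\ref{lem:stable}. Each moment of $g$ is a sum of $R$ explicit terms, so $g$ is $(S+\log R)$-integrable. Apply Theorem~\ref{thm:upper} to $g$, and note that $(\log\log\frac1\delta)^2=O(\log\frac1\delta)$.

(c) Under $g$, the index of the interval containing $x_t$ is a Markov chain on $R$ states with stationary law $(\mu_g(I_j))_j$. Its transition probabilities are at least $\kappa/R$, where $\kappa=e^{-1/2\ve^2}$. They can be computed to $\poly(R)$ bits in space $O(S+\log R)$. To take one step, go through $j=1,2,\dots$ and stop at $j$ with the appropriate conditional probability, by comparing its binary digits with fresh coin flips. After each step, halt if $k$ further flips are all heads. The expected number of steps is $2^k$, so rounding errors are negligible when $k=\poly(R)$. The final state is within total variation distance $2^{-k}/\kappa$ of stationary, which is at most $\delta/8$ for some $k=\poly(R)$. Rounding $I$ to a union of the $I_j$ changes its measure by at most $4/(\ve R)$. Averaging $O(\delta^{-2})$ independent runs gives the estimate.
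\end{proof}

\begin{remark}
The term $\log\frac1\delta$ in (b) is necessary for a deterministic algorithm that sees $f$ only through its values. Take $\ve=1$ and $f\equiv\frac12$. A halting machine with space $s$ evaluates $f$ on a set $Q$ of at most $\poly(n)2^{O(s)}$ points. The $1$-Lipschitz map $\frac12+\min(\frac12,\operatorname{dist}(x,Q))$ agrees with $f$ on $Q$. It raises $\mu([\frac12,1])$ by $\Omega(1/|Q|)$, because $\rho\ge e^{-1/2}$ and $\int_{1/2}^1K_1(u,x)\,dx$ has positive derivative in $u$. Hence $s=\Omega(\log\frac1\delta)$.
\end{remark}

\section{Hardness of computing invariant measures}\label{sec:hard}

We give two constructions. In the first the noise is small, and it supplies coin flips to a simulated machine. In the second the noise is fixed, and the computation takes place in the low-order bits of $\mu([0,\frac12])$.

\subsection{Small noise}

In \cite{BRS15a} the configurations of a deterministic machine are assigned to disjoint intervals, and noise is only a source of error. We use the same layout, but we also draw a fair coin from the noise. A continuous map cannot do this reliably in one step, since the point may land near the boundary between the two outcomes. We therefore allow $T$ steps for each decision.

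\begin{lemma}\label{lem:chain}
Let $W$ be a Markov chain on $\{0,\dots,R-1\}$ that moves from $v$ to $w_-(v)$ or $w_+(v)$ with probability $\frac12$ each. Suppose that some state is reachable from all states, and let $\pi_W$ be the stationary law. Given $W$, and $b$ in unary, one can compute in logarithmic space an integer $1/\ve=\poly(R,b)$ and a polynomial map $f\colon[0,1]\to[0,1]$ such that for all $j$,
\[
\big|\mu([0,j/R])-\pi_W(\{0,\dots,j-1\})\big|\le2^{-b}.
\]
\end{lemma}

\begin{proof}
Let $T=C(R+b)$ for a large even constant $C$, and put
\[
h=\frac1{2RT},\qquad\ve=\frac h{8T},\qquad\beta=\frac{\ve h}8,\qquad\alpha=\frac\beta{2T}.
\]
Call a quantity \emph{negligible} if it is at most $\poly(T)2^{-T}$. Below, $\xi,\xi_0,\xi_1,\dots$ are independent standard normal variables. The events $|\ve\xi|\ge h/4$ and $|\alpha\xi|\ge\beta$ have negligible probability.

\emph{The map.} Cut $[0,1]$ into cells of length $h$. The \emph{block} $[v/R,(v+1)/R]$ consists of $T$ pairs of cells, with midpoints $c(v,s)=(2(vT+s)+1)h$ for $0\le s<T$. On the cell containing $c(v,s)\pm h/2$, let
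\[
f_0=\begin{cases}c(v,s+1)\pm h/2&\text{if }s<T-1,\\ c(w_\pm(v),0)&\text{if }s=T-1.\end{cases}
\]
Extend $f_0$ to $\R$ by its first and last values, and let $f_1(x)=\E f_0(x+\alpha\xi)$. Then $f_1$ takes values in $[h/2,1-h/2]$ and satisfies $|f_1^{(r)}|\le\alpha^{-r}\sqrt{r!}$. It is an explicit sum of error functions. By Lemma~\ref{lem:approx} we can compute a polynomial $f$ with $\|f-f_1\|_\infty\le2^{-T}$, and this $f$ maps $[0,1]$ into itself.

\emph{One step.} Let $Y$ be the set of points at distance at least $\beta$ from all multiples of $h$. Let $\sigma(z)=\frac h2\E\sgn(z+\alpha\xi)$. This is an odd function with $|\sigma|\le h/2$, and $|\sigma(z)|\ge3h/8$ when $|z|\ge\beta$. The following statements hold, the last two up to negligible total variation distance.
\begin{enumerate}[(i)]
\item From any point, the next point lies in $Y$ with probability at least $\frac12$.
\item From $x\in Y$, the next point is distributed as $f_0(x)+\ve\xi$.
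\item From $c(v,s)+z$ with $s<T-1$ and $|z|\le3h/4$, the next point is distributed as $c(v,s+1)+\sigma(z)+\ve\xi$.
\end{enumerate}
For (i), the complement of $Y$ has length $\ve/4$ and $K_\ve\le2/\ve$. For (ii) and (iii), the value of $f$ is negligibly far from the stated mean, and the mass of the Gaussian outside $[0,1]$ is negligible.

\emph{One pass.} A \emph{pass through block $v$} consists of $T$ consecutive points, the first of which is distributed as $c(v,0)+\ve\xi$. Define $z_0=\ve\xi_0$ and $z_{s+1}=\sigma(z_s)+\ve\xi_{s+1}$. Outside an event of negligible probability, all $|\ve\xi_s|\le h/4$, and so all $|z_s|\le3h/4$. By (iii) we can then couple the points of the pass to be $c(v,s)+z_s$.

Each $z_s$ has $|z_s|\ge\beta$ with conditional probability at least $\frac12$. Once this happens it persists, because $3h/8-h/4\ge\beta$. So the last point of the pass lies in $Y$ except with negligible probability. The sign of $z_{T-1}$ is a fair coin, because $\sigma$ is odd. By (ii), the next point begins a pass through $w_-(v)$ or $w_+(v)$ accordingly. Thus each pass stays in its block and simulates one step of $W$, with negligible probability of failure.

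\emph{The invariant measure.} Start the system from $\mu$. By (i), it reaches $Y$ within $T$ steps except with negligible probability. By (ii), it then moves along its block and begins a pass within $T$ more steps, again except with negligible probability. Let $L=2^{T/2}$. By invariance, $\mu([0,j/R])$ is the expected fraction of the first $LT$ points that lie in $[0,j/R]$. Up to an error $\poly(T)2^{-T/2}$, this equals the expected fraction of the first $L$ states of $W$ that are less than $j$, for some initial law.

The state that is reachable from all others has expected hitting time at most $R2^R$. So changing the initial law changes the expected number of visits to any set in $L$ steps by at most $2R2^R$. Comparing with the initial law $\pi_W$, we get a total error of at most $(\poly(T)+2R2^R)2^{-T/2}\le2^{-b}$.
\end{proof}

\begin{corollary}\label{cor:machine}
Fix a probabilistic log-space machine, with no time limit. Given an input, and $b$ in unary, one can compute in logarithmic space a polynomial map $f$, an integer $1/\ve$ in unary, and an interval $I$ such that $\mu(I)$ is within $2^{-b}$ of the acceptance probability.
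\end{corollary}

\begin{proof}
We may assume that the machine flips one coin per step, has one accepting configuration, and stays in a halting configuration forever. Let $R_0$ be the number of configurations and let $k=2R_0+b+1$. The chain $W$ works in rounds of $k+1$ flips and changes the configuration only at the end of a round. If the first $k$ flips are all heads, it returns to the initial configuration. Otherwise it takes one step of the machine using the last flip. This needs $2(k+1)R_0$ states, and the start of a round in the initial configuration is reachable from all of them.

Under $\pi_W$, the configuration is that of the machine after $G$ steps, where $G$ is an independent geometric variable with $\Pr[G<t]\le t2^{-k}$. The machine spends expected time at most $R_02^{R_0}$ in nonaccepting configurations from which acceptance is reachable. So the probability that it accepts, but only after time $G$, is at most $R_02^{R_0-k}\le2^{-b-1}$. Number the states with the accepting configuration first, and apply Lemma~\ref{lem:chain} with $b+1$.
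\end{proof}

\subsection{Fixed noise}

Now let $\ve=1$. We expand $\mu([0,\frac12])$ around the constant map $\frac12$. The Taylor coefficients turn out to be weighted counts of paths, and we recover them by interpolation, a method that goes back to Valiant \cite{Val79}. The main work is to find a perturbation that produces a prescribed graph.

Write $y=x-\frac12$. Then
\begin{equation}\label{eq:hk}
K_1(\tfrac12+v,\tfrac12+y)=\frac{e^{-y^2/2+vy}}{\widetilde Z(v)}=\sum_{k\ge0}v^kh_k(y),\qquad\widetilde Z(v)=\int_{-1/2}^{1/2}e^{-y^2/2+vy}\,dy .
\end{equation}
For complex $|v|\le1$ we have $\operatorname{Re}\widetilde Z(v)\ge e^{-1/8}\cos\frac12\ge\frac34$. By Cauchy's estimates, $|h_k|\le3$ on $[-\frac12,\frac12]$, and $h_k$ is $e^{-y^2/2}$ times a polynomial of degree $k$ and coefficient norm at most $4$. Put $\beta_j=\int_{-1/2}^0h_j$, so that $|\beta_j|\le\frac32$. Since $\widetilde Z$ is even, $h_1=yh_0$. Hence $\beta_1$ is a nonzero constant.

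For an array $G=(G_{jk})_{j\ge1,\,k\ge0}$ and $p\ge1$, define
\begin{equation}\label{eq:Cp}
C_p(G)=\sum_{s\ge1}\ \sum_{\substack{j_1,\dots,j_s\ge1\\ j_1+\dots+j_s=p}}\beta_{j_s}\,G_{j_sj_{s-1}}\cdots G_{j_2j_1}\,G_{j_10}.
\end{equation}
For a polynomial $g$ with complex coefficients, let $G(g)_{jk}=\int_{-1/2}^{1/2}g^jh_k\,dy$.

\begin{lemma}\label{lem:extract}
Let $g$ be a polynomial whose coefficients have dyadic real and imaginary parts, and let $p$ and $b$ be given in unary. Then $C_p(G(g))$ can be computed to $b$ bits in logarithmic space, using nonadaptive queries to \Measure\ with $\ve=1$, $I=[0,\frac12]$ and $|f^{(k)}|\le k!$ for all $k$.
\end{lemma}

\begin{proof}
First let $g$ be real. Let $B\ge\max(1,2^{\deg g}\cn g)$ be a power of two, so that $|g^{(k)}|\le k!\,B$ on $[-\frac12,\frac12]$. For $0\le\tau\le1/8B$, the map $f(\frac12+y)=\frac12+\tau g(y)$ is an allowed query. Let $\rho$ be its invariant density, written in the variable $y$, and put $a_k=\tau^k\int g^k\rho$. By \eqref{eq:hk}, $\rho=\sum_ka_kh_k$. Therefore
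\[
a_0=1,\qquad a_j=\tau^j\sum_{k\ge0}G(g)_{jk}\,a_k\quad(j\ge1).
\]
Since $|G(g)_{jk}|\le3B^j$ and $\sum_{j\ge1}3(\tau B)^j\le\frac37$, we can solve this system by iteration in $\ell^1$. We obtain
\[
\Phi(\tau):=\mu([0,\tfrac12])=\frac12+\sum_{j\ge1}\beta_ja_j=\frac12+\sum_{q\ge1}C_q(G(g))\,\tau^q,\qquad|C_q(G(g))|\le(6B)^q .
\]
By the mean value theorem for finite differences, for $\tau_0\le1/(24Bp)$ there is $\tau\in[0,p\tau_0]$ with
\[
\frac1{p!\,\tau_0^p}\sum_{i=0}^p(-1)^{p-i}\binom pi\Phi(i\tau_0)=\frac{\Phi^{(p)}(\tau)}{p!}.
\]
The right side differs from $C_p(G(g))$ by at most $\sum_{q>p}(12B)^q\tau^{q-p}\le2(12B)^{p+1}p\tau_0$. So it suffices to take $\tau_0$ to be an exponentially small power of two, and to query the values $\Phi(i\tau_0)$ to polynomially many bits.

For complex $g=g_1+\mathrm ig_2$, formula \eqref{eq:Cp} shows that $C_p(G(g_1+tg_2))$ is a polynomial in $t$ of degree at most $p$. Compute it at $t=0,\dots,p$ and interpolate at $t=\mathrm i$. The interpolation weights have size $2^{\poly(p)}$.
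\end{proof}

\begin{lemma}\label{lem:realize}
Let $G=(G_{jk})$ be a $0/1$ array indexed by $1\le j\le P$ and $0\le k\le P$, where $P\ge2$, and let $b$ be given in unary. One can compute in logarithmic space a polynomial $g$ as in Lemma~\ref{lem:extract} such that $|G(g)_{jk}-G_{jk}|\le2^{-b}$ for all these $j$ and $k$.
\end{lemma}

\begin{proof}
We make $g$ oscillate rapidly, in such a way that the local average of each power $g^j$ is a function of our choice. Let $A=C(P+b)^4$ for a large constant $C$.

\emph{Step 1: the averages.} We find polynomials $m_1,\dots,m_P$ such that
\begin{equation}\label{eq:dual}
\int_\R m_j(y)\,e^{-jAy^2}h_k(y)\,dy=G_{jk}\qquad(0\le k\le P).
\end{equation}
Fix $j$, and put $a=2jA+1$ and $\phi(y)=e^{-ay^2/2}$. By \eqref{eq:hk}, condition \eqref{eq:dual} says that $\int m_j\phi\,e^{vy}\,dy\equiv\widetilde Z(v)\sum_kG_{jk}v^k$ modulo $v^{P+1}$. Integration by parts gives $\int(-\partial)^l\phi\cdot e^{vy}\,dy=v^l\sqrt{2\pi/a}\,e^{v^2/2a}$. So we take
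\[
m_j=\sum_{l\le P}\alpha_l\,\frac{(-\partial)^l\phi}{\phi},\qquad\text{where}\quad\sum_l\alpha_lv^l=\sqrt{\frac a{2\pi}}\;e^{-v^2/2a}\,\widetilde Z(v)\sum_kG_{jk}v^k .
\]
Here $|\alpha_l|=O(\sqrt a)$. The Hermite polynomial $(-\partial)^l\phi/\phi$ has degree $l$ and coefficient norm at most $(a+P)^l$. Hence $\deg m_j\le P$ and $\cn{m_j}\le\Lambda$ for an integer $\Lambda=(AP)^{O(P)}$.

\emph{Step 2: the oscillation.} We find $F(y,z)=z+\sum_{r=0}^{P-1}F_r(y)z^{-r}$ such that, for $1\le j\le P$, the constant term of $F^j$ as a Laurent polynomial in $z$ is $m_j(y)$. Work with formal power series over $\R[y]$. Let
\[
E(t)=\exp\Big(\sum_{l=1}^Pm_lt^l/l\Big),
\]
and let $t(w)$ be the compositional inverse of $w=tE(t)$. A change of variable in the residue gives
\[
[w^0]\,t(w)^{-j}=\Res_t\;t^{-j}\,\frac{w'(t)}{w(t)}=[t^j]\Big(1+\frac{tE'(t)}{E(t)}\Big)=m_j .
\]
Write $1/t(w)=w^{-1}+\sum_{r\ge0}F_rw^r$. The constant term of its $j$th power involves only $F_0,\dots,F_{j-1}$. So we may truncate the series and put $z=1/w$. By Lagrange inversion,
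\[
F_0=m_1,\qquad F_r=-\frac1r\,[t^{r+1}]\,E(t)^{-r}\quad(r\ge1).
\]
For $1\le r<P$ this gives $\deg F_r\le P^2$ and $\cn{F_r}\le[t^{r+1}](1-t)^{-r\Lambda}\le(2P\Lambda)^P$. Consequently, for $j\le P$, the power $F^j$ has degree at most $P^3$ in $y$ and coefficient norm at most $(AP)^{O(P^3)}$.

\emph{Step 3: the integrals.} Let $N=2PA$ and $g_0(y)=e^{-Ay^2}F(y,e^{\mathrm iNy})$. For $1\le j\le P$ and $0\le k\le P$,
\[
g_0(y)^jh_k(y)=\sum_{l\in\mathbb Z}Q_l(y)\,e^{-(jA+1/2)y^2}e^{\mathrm ilNy}.
\]
The $Q_l$ are polynomials of degree at most $P^3+P$ with $\sum_l\cn{Q_l}\le(AP)^{O(P^3)}$. By Step 2 and \eqref{eq:dual}, the term $l=0$ has integral exactly $G_{jk}$ over $\R$.

For $l\ne0$, move the line of integration to $\operatorname{Im}y=\sgn l$. On that line the product of the two exponentials has modulus at most $e^{-N+PA+1/2}e^{-(\operatorname{Re}y)^2}$. So these terms contribute at most $e^{-A}(AP)^{O(P^3)}$ in total. On the real set $|y|\ge\frac12$ the product has modulus at most $e^{-A/4}e^{-y^2/2}$. So restricting the integral to $[-\frac12,\frac12]$ changes it by at most $e^{-A/4}(AP)^{O(P^3)}$. By the choice of $A$,
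\[
\Big|\int_{-1/2}^{1/2}g_0^jh_k\,dy-G_{jk}\Big|\le2^{-b-1}.
\]

\emph{Step 4: truncation.} The function $g_0$ is entire and is bounded by $2^{\poly(A)}$ on the unit disc. A Taylor polynomial of degree $\poly(A)$, with coefficients rounded to $\poly(A)$ bits, therefore approximates it on $[-\frac12,\frac12]$ closely enough to change each integral by at most $2^{-b-1}$. Let $g$ be this polynomial. It is obtained by a bounded number of the operations in facts (\ref{it:arith}) and (\ref{it:fun}). All intermediate quantities have magnitude $2^{\poly(A)}$, so $\poly(A)$ bits of accuracy suffice throughout.
\end{proof}

We can now prove the completeness theorem.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
A polynomial map given by an input of length $N$ is $O(\log N)$-integrable, and it can be evaluated to $b$ bits in space $O(\log(Nb))$.

(a) Theorem~\ref{thm:linear} and \eqref{eq:cramer} reduce \Measure\ to two determinants. For the converse, by fact (\ref{it:gapl}) it suffices to count source--target paths in a directed acyclic graph. Label the vertices $0,\dots,R-1$, with source $0$ and target $1$, and delete the edges entering $0$ or leaving $1$. Let $P=R^2$. Let $G_{jk}=1$ if there is an edge from $k$ to $j$, and $G_{jk}=0$ otherwise.

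The labels along any path sum to at most $P$. By \eqref{eq:Cp}, $\sum_{p\le P}C_p(G)$ is therefore the sum, over all nonempty paths starting at $0$, of $\beta_j$, where $j$ is the last vertex of the path. Let $G'$ be $G$ with row $1$ set to zero. Then
\[
\sum_{p\le P}\big(C_p(G)-C_p(G')\big)=\beta_1\cdot\#\{\text{paths from }0\text{ to }1\}.
\]
The sum $\sum_{p\le P}C_p$ has at most $2^P$ terms, each involving at most $P$ entries. Changing the entries of a $0/1$ array by at most $2^{-b}$ thus changes it by at most $2^{O(P)-b}$. Apply Lemma~\ref{lem:realize} to $G$ and $G'$, with $b$ a large multiple of $P$, and then apply Lemma~\ref{lem:extract}. Dividing by $\beta_1$ and rounding gives the number of paths.

(b) Under the promise, $\mu(I)-\theta$ has the same sign as $\int_Ip-\theta$, where $p$ is the polynomial of Theorem~\ref{thm:linear}. By \eqref{eq:cramer}, this is the sign of minus a product of two determinants, which is itself a determinant. So the problem is in $\mathbf{PL}$ by fact (\ref{it:pl}). Conversely, a $\mathbf{PL}$ machine that runs for $t$ steps has an acceptance probability that is a multiple of $2^{-t}$. Apply Corollary~\ref{cor:machine} with $b=n=t+3$ and $\theta=\frac12+2^{-t-1}$.

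(c) By Markov's inequality for derivatives, a polynomial map of degree $D$ from $[0,1]$ to itself is $D^2$-Lipschitz. So membership follows from Theorem~\ref{thm:values}(c). Hardness follows from Corollary~\ref{cor:machine} with $b=4$. The class contains $\mathbf{NL}$, because a machine can repeat a nondeterministic computation with random choices until it accepts \cite{Gil77}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
If determinants can be computed in logarithmic space, the proof of Theorem~\ref{thm:upper} gives the linear bound. Conversely, the linear bound would put \Measure\ in logarithmic space, and the determinant with it by Theorem~\ref{thm:complete}(a).

By Theorem~\ref{thm:complete}(a), reachability in acyclic graphs of size $N$ reduces to instances with $\ve=1$ in which $S$ and $\log\log\frac1\delta$ are $O(\log N)$. By Theorem~\ref{thm:complete}(c), it also reduces to instances with $\delta=\frac1{10}$ in which $S$ and $\log\frac1\ve$ are $O(\log N)$. This problem is $\mathbf{NL}$-complete, so the second statement follows.
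\end{proof}

\begin{thebibliography}{GLMN25}
\small

\bibitem[Alt84]{Alt84} H. Alt. Comparison of arithmetic functions with respect to Boolean circuit depth. In \emph{Proc. 16th STOC}, 1984.

\bibitem[AO96]{AO96} E. Allender and M. Ogihara. Relationships among PL, \#L, and the determinant. \emph{RAIRO Inform. Th\'eor. Appl.} 30:1--21, 1996.

\bibitem[BCP83]{BCP83} A. Borodin, S. Cook and N. Pippenger. Parallel computation for well-endowed rings and space-bounded probabilistic machines. \emph{Inform. and Control} 58:113--136, 1983.

\bibitem[Ber84]{Ber84} S. J. Berkowitz. On computing the determinant in small parallel time using a small number of processors. \emph{Inform. Process. Lett.} 18:147--150, 1984.

\bibitem[BGR12]{BGR12} M. Braverman, A. Grigo and C. Rojas. Noise vs computational intractability in dynamics. In \emph{Proc. ITCS}, 128--141, 2012.

\bibitem[BRS15a]{BRS15a} M. Braverman, C. Rojas and J. Schneider. Tight space-noise tradeoffs in computing the ergodic measure. arXiv:1508.05372, 2015.

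\bibitem[BRS15b]{BRS15b} M. Braverman, C. Rojas and J. Schneider. Space-bounded Church--Turing thesis and computational tractability of closed systems. \emph{Phys. Rev. Lett.} 115:098701, 2015.

\bibitem[CDL01]{CDL01} A. Chiu, G. Davida and B. Litow. Division in logspace-uniform NC$^1$. \emph{RAIRO Inform. Th\'eor. Appl.} 35:259--275, 2001.

\bibitem[Che66]{Che66} E. W. Cheney. \emph{Introduction to Approximation Theory}. McGraw-Hill, 1966.

\bibitem[DF88]{DF88} M. E. Dyer and A. M. Frieze. On the complexity of computing the volume of a polyhedron. \emph{SIAM J. Comput.} 17:967--974, 1988.

\bibitem[GHR11]{GHR11} S. Galatolo, M. Hoyrup and C. Rojas. Dynamics and abstract computability: computing invariant measures. \emph{Discrete Contin. Dyn. Syst.} 29:193--212, 2011.

\bibitem[Gil77]{Gil77} J. Gill. Computational complexity of probabilistic Turing machines. \emph{SIAM J. Comput.} 6:675--695, 1977.

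\bibitem[GLMN25]{GLMN25} S. Galatolo, C. Lopez Vereau, L. Marangio and I. Nisoli. Efficient computation of stationary measures and the Lyapunov landscape for families random dynamical systems with smooth additive noise. arXiv:2508.03895, 2025.

\bibitem[HAB02]{HAB02} W. Hesse, E. Allender and D. A. M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. System Sci.} 65:695--716, 2002.

\bibitem[Jun85]{Jun85} H. Jung. On probabilistic time and space. In \emph{Proc. 12th ICALP}, 1985.

\bibitem[KS60]{KS60} J. G. Kemeny and J. L. Snell. \emph{Finite Markov Chains}. Van Nostrand, 1960.

\bibitem[Moo91]{Moo91} C. Moore. Generalized shifts: unpredictability and undecidability in dynamical systems. \emph{Nonlinearity} 4:199--230, 1991.

\bibitem[MV97]{MV97} M. Mahajan and V. Vinay. Determinant: combinatorics, algorithms, and complexity. \emph{Chicago J. Theoret. Comput. Sci.}, 1997.

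\bibitem[Num78]{Num78} E. Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43:309--318, 1978.

\bibitem[OCi93]{OCi93} C. A. O'Cinneide. Entrywise perturbation theory and error analysis for Markov chains. \emph{Numer. Math.} 65:109--120, 1993.

\bibitem[Ope26]{Ope26} OpenAI. Exact derandomization of logarithmic space: L = RL = BPL. Preprint, github.com/openai/math, 2026.

\bibitem[Sav70]{Sav70} W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. System Sci.} 4:177--192, 1970.

\bibitem[Val79]{Val79} L. G. Valiant. The complexity of enumeration and reliability problems. \emph{SIAM J. Comput.} 8:410--421, 1979.

\end{thebibliography}

\appendix

\section{Uniform noise and the space-bounded Church--Turing thesis}\label{sec:uniform}

In this appendix $x_{t+1}$ is uniform on $[f(x_t)-\frac14,f(x_t)+\frac14]$, and $f$ takes values in $[\frac38,\frac58]$. Every transition density equals $2$ on $[\frac38,\frac58]$, so the invariant measure is unique. Each of the two edges of the noise carries a copy of any singularity of the current distribution. We use the two copies to branch over subsets. The resulting alternating sum resembles the one behind the hardness of computing volumes \cite{DF88}.

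\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We reduce from counting the solutions of \textsc{Subset Sum}, which is $\#\mathbf P$-complete. Let $w_1,\dots,w_m$ be positive integers, and write $w(U)=\sum_{i\in U}w_i$. Let $L_i=1+w_1+\dots+w_i$. Let $\omega$ be the largest power of two with $(2m+4)L_m\omega\le\frac18$, and put $c_i=\frac38+2(i+1)L_m\omega$. The intervals $[c_i,c_i+L_i\omega]$ for $0\le i\le m$ are disjoint and lie in $(\frac38,\frac12)$. Define
\begin{align*}
f(\tfrac12+\omega y)&=c_0+\omega y&&(0\le y\le1),\\
f(c_i+\tfrac14+\omega y)&=c_{i+1}+\omega y&&(0\le y\le L_i,\ i<m),\\
f(c_i-\tfrac14+\omega y)&=c_{i+1}+\omega(y+w_{i+1})&&(0\le y\le L_i,\ i<m),
\end{align*}
and let $f=\frac38$ elsewhere.

Let $\nu$ be the image of $\mu$ under $f$. The invariant density is $\rho(x)=2\nu([x-\frac14,x+\frac14])$. Let $d_i(y)$ be the density of $\nu$ at $c_i+\omega y$ for $0\le y\le L_i$, and let $d_i(y)=0$ for other $y$. Then $d_0=2$ on $(0,1)$. Since $\nu$ is supported in $[\frac38,\frac12]$, for $0\le y\le L_i$ we have
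\begin{equation}\label{eq:edges}
\rho(c_i\pm\tfrac14+\omega y)=\mathrm{const}\mp2\omega\int_0^yd_i ,
\end{equation}
where the constant depends on $i$ and on the sign. By the definition of $f$, the function $d_{i+1}$ is the sum of the two functions in \eqref{eq:edges}, each extended by zero outside $[0,L_i]$, with the one for $c_i-\frac14$ shifted by $w_{i+1}$.

By induction, $d_i$ is a polynomial of degree at most $i$ between consecutive integers. Differentiation removes the unknown constants, so for noninteger $y$,
\[
d_{i+1}^{(i+1)}(y)=2\omega\big(d_i^{(i)}(y-w_{i+1})-d_i^{(i)}(y)\big).
\]
Hence for each integer $0\le t<L_m$, the function $y\mapsto\mu([0,c_m-\frac14+\omega y])$ is a polynomial of degree at most $m+2$ on $[t,t+1]$. Its derivative of order $m+2$ equals
\[
(2\omega)^{m+2}\sum_{U:\ w(U)=t}(-1)^{m-|U|}.
\]
A finite difference of $m+3$ values of $\mu$, each known to polynomially many bits, recovers this signed count.

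To remove the signs, add $L_m$ to every weight and add $rL_m$ to the target. Then only subsets of size $r$ can reach the target. Summing the absolute values of the counts over $r$ gives the number of solutions. All of these steps take logarithmic space.
\end{proof}

The simulation assertion of \cite{BRS15b} predicts that the long-run behavior of a system can be computed to $n$ bits in space $\poly(\mathcal M+\log n)$. Here the memory $\mathcal M$ is the largest possible mutual information between consecutive states. In the systems above, $x_{t+1}$ has differential entropy at most $0$, and its conditional entropy given $x_t$ is $-1$ bit. So $\mathcal M\le1$. Moreover, a piecewise linear map given by an input of length $N$ is $O(\log N)$-integrable. Therefore, unless $\#\mathbf P$ can be computed in polylogarithmic space, no single algorithm achieves the predicted bound for all such maps, and the regularity of the noise cannot be dropped from Theorem~\ref{thm:upper}.

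\end{document}
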